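\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Integral stable summands in spaces of commuting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected Lie group. The Adem--Cohen splitting of the identity component of $Hom(\Z^n,G)$ is refined, after a single suspension and without inverting any prime. Explicit wedge summands are found which carry all but a fraction $O(n^c(3/4)^n)$ of the homology. The constant $3/4$ is best possible. For the unitary groups it can be replaced by $1/2$, which is again best possible. For $G=SU(3)$ the remaining part is identified as well, at every prime.
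\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group of rank $r$, with maximal torus $T$, Weyl group $W$ and flag manifold $F=G/T$. Write $X_n$ for the component of the trivial homomorphism in $Hom(\Z^n,G)$; for $U(m)$, $SU(m)$ and $Sp(m)$ this is the whole space. Let $Y_n$ be obtained from $X_n$ by collapsing the tuples with some entry equal to $1$. The splitting theorem of Adem and Cohen \cite{AC}, applied to this component, reads
\begin{equation}\label{eq:AC}
\Sigma X_n\simeq\bigvee_{1\le k\le n}\ \bigvee^{\binom nk}\Sigma Y_k .
\end{equation}
It leaves open the problem of identifying the spaces $Y_k$.

In rank one this problem was solved by Baird--Jeffrey--Selick \cite{BJS}, Crabb \cite{Cr} and Adem--Cohen--G\'omez \cite{ACG}. In higher rank, Adem, G\'omez and Gritschacher \cite{AGG} found a stable splitting into explicit pieces for the unitary, symplectic and orthogonal groups, after inverting $|W|$. They also showed that their splitting fails at the prime $p$ for $U(p)$. The primes dividing $|W|$ cannot be ignored: for $n\ge2$ each of them occurs as a torsion prime of $X_n$, by Kishimoto--Takeda \cite{KT} and Gritschacher--Hone \cite{GH}. The purpose of this paper is to identify almost all of $\Sigma Y_n$ integrally, for every $G$.

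The summands are built from groups of rank one. Let $H$ be the centralizer in $G$ of $\{t\in T: t^2=1\}$. Its identity component is a product $H^0=H_1\times\dots\times H_r$ of normal subgroups of $H$, each isomorphic to $\mathbb S^1$ or $SU(2)$. Let $C_j(\fh_i)^+$ be the one--point compactification of the space of commuting $j$--tuples in the Lie algebra of $H_i$. For a circle this is $\mathbb S^j$. For $SU(2)$ it is the Thom space of $j$ copies of the Hopf line bundle over $\mathbb RP^2$, with the zero section collapsed. For $\mathbf j=(j_1,\dots,j_r)$ put
$$\Theta(\mathbf j)=G_+\wedge_H\big(C_{j_1}(\fh_1)^+\wedge\dots\wedge C_{j_r}(\fh_r)^+\big).$$
For $U(m)$, and for $SU(m)$ with $m\ge3$, one has $H=T$ and $\Theta(\mathbf j)=\Sigma^{j_1+\dots+j_r}F_+$. For $Sp(m)$ one has $H=Sp(1)^m$.

The size of a finite complex will be measured by $b(Y)=\max_p b_p(Y)$, where $b_p(Y)=\dim\widetilde H_*(Y,\F_p)$. By Baird's theorem \cite{B}, the total rational Betti number of $X_n$ is $2^{rn}$, so $b(Y_n)\ge(2^r-1)^n$. Write $a_n\preceq\gamma^n$ if $a_n\le Cn^c\gamma^n$, with constants depending only on $G$. Put
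$$\rho=\begin{cases}\frac12\cdot 2^{r}&\text{if $G$ is $U(r)$, $Sp(r)$, $SO(2r)$ or $SO(2r+1)$,}\\[2pt] \frac34\cdot 2^{r}&\text{for all other $G$.}\end{cases}$$

\begin{thm}\label{thm:main}
If $G$ is a compact connected Lie group of rank $r\ge2$, then there are homotopy equivalences
$$\Sigma Y_n\simeq\Sigma\Theta_n\vee R_n,$$
where $\Theta_n$ is a wedge of spaces $\Theta(\mathbf j)$, and $R_n$ is a finite complex with $b(R_n)\preceq(\rho-1)^n$.
\end{thm}

The proof gives the multiplicities up to the same error. For $U(r)$, for instance, the number of copies of $\Sigma^dF_+$ in $\Theta_n$ is approximately the coefficient of $t^d$ in $((1+t)^r-1)^n/r!$. Substituting in \eqref{eq:AC} gives the following.

\begin{cor}\label{cor:main}
For $r\ge2$, the space $\Sigma X_n$ is homotopy equivalent to a wedge of spaces $\Sigma\Theta(\mathbf j)$ and a complex $R$ with $b(R)\preceq\rho^n$.
\end{cor}

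By \cite{PS} the corollary also holds for the complexification of $G$. Both rates are optimal in the following sense.

\begin{thm}\label{thm:sharp}
Let $G=SU(3)$, or $G=U(r)$ with $r\ge2$. There is $c>0$ such that, for large $n$, the torsion subgroup of $H_*(X_n,\Z)$ needs at least $c\rho^n$ generators. Since the $\Theta(\mathbf j)$ have torsion--free homology for these groups, $\rho$ cannot be lowered in Theorem \ref{thm:main} or Corollary \ref{cor:main}.
\end{thm}

The unitary case uses a second family of integral summands, which exists for every $G$. Let $M_n=F\times_WT^n$ be the usual resolution of $X_n$. Denote by $\ft$ both the Lie algebra of $T$ and the associated flat vector bundle over any quotient by a free action of $W$ or of a subgroup.

\begin{thm}\label{thm:res}
If $d\ge\dim G$, the Thom space $M_n^{d\ft}$ is a stable retract of $X_{n+d}$.
\end{thm}

The last part of the paper treats $SU(3)$, where the remainder is as large as Theorem \ref{thm:main} allows. Let $C\subset W$ have order two, and let $B=F/W$. Put $Z_{i,0}=B^{i\ft}$, and let $Z_{i,1}$ be the cofibre of the projection $(F/C)^{i\ft}\to B^{i\ft}$. Let $Q$ be the stable homotopy pushout of the projection $(F/C)_+\to\mathbb CP^2_+$ and the transfer $(F/C)_+\to F_+$.

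\begin{thm}\label{thm:SU3}
For $G=SU(3)$ and $k\ge7$ there are $p$--local stable equivalences
$$Y_k\simeq\begin{cases}
\Pi\vee\Sigma^kQ\vee B^{k\ft}&p=2,\\[2pt]
\Pi\vee\bigvee^{2^k}\Sigma B\vee\bigvee_{j=0}^k\bigvee^{\binom kj}Z_{k-\lceil j/2\rceil,\ j\bmod 2}&p=3,\\[2pt]
\Pi&p\ge5.\end{cases}$$
In each case $\Pi$ is a wedge of suspensions of retracts of $F_+$ defined by idempotents of $\Z_{(p)}W$. Consequently, at each prime, all the spaces $Hom(\Z^n,SU(3))$ are stably wedges of suspensions of members of one finite list of finite spectra.
\end{thm}

For general $G$ the remainder $R_n$ is bounded but not identified; when $H=T$ it contains all the torsion. The best rate for an individual group other than $SU(3)$ and $U(r)$ is not determined here. A remark in \S\ref{sec:res} shows that, already for $SU(4)$, there is no equivariant splitting into pieces of bounded size.

The shape of the spaces $\Theta(\mathbf j)$ is taken from \cite{AGG}. For $U(m)$ they are the simplest quotients of the filtration studied there, and \cite{AGG} splits each of these stably off its own filtration stage. The new geometric ingredient is a supply of unstable collapse maps defined on the whole of $X_n$. These are constructed in \S\ref{sec:maps} and counted in \S\ref{sec:free}.

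\section{General Properties of Fixed Sets}

Let $N$ be the normalizer of $T$, let $L=Hom(\mathbb S^1,T)$, and let $L^*$ be the character lattice. The compact semialgebraic $G$--spaces which appear are finite $G$--CW complexes (see \cite[\S3]{AGG}), and maps are made cellular before forming cones. In \S\S2--\ref{sec:free} it is assumed that $r\ge2$.

The following standard facts will be used \cite{B}. One has $X_n=G\cdot T^n$ and $X_n^T=T^n$, so $Y_n^T=T^{\wedge n}$. Let $Y$ be a pointed $G$--complex whose isotropy groups have maximal rank. Then each orbit meets $Y^T$ in a single $W$--orbit, and $G_y=G_y^0N_y$ for $y\in Y^T$. The fibre of
\begin{equation}\label{eq:phi}
F_+\wedge_WY^T\longrightarrow Y
\end{equation}
over a point $y\in Y^T$ other than the base--point is $G_y^0/(G_y^0\cap N)$.

The group $W_0=(H\cap N)/T$ is the kernel of $W\to GL(L/2L)$. Recall Minkowski's lemma: an integer matrix of finite order which is congruent to $1$ modulo some $m\ge3$ is the identity. Thus every $w\in W_0$ satisfies $w^2=1$, and the operators $(1\pm w)/2$ are commuting idempotents on $L$. Hence $L=\bigoplus L_\epsilon$ is the sum of its eigenlattices, indexed by the characters $\epsilon:W_0\to\{\pm1\}$, and the same holds for $L^*$. These eigenlattices are permuted by $W$. Fix a basis of $L$ consisting of eigenvectors, and let $T=T_1\times\dots\times T_r$ be the corresponding decomposition.

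The roots of $H^0$ are the roots $\alpha\in2L^*$. For such a root, $\alpha^\vee$ is primitive and $s_\alpha\in W_0$. So $\pm\alpha^\vee$ is one of the basis vectors, it spans an entire eigenlattice, and $\alpha$ vanishes on the other basis vectors. Let $H_i\cong SU(2)$ be the root subgroup if $T_i$ arises in this way, and let $H_i=T_i$ otherwise. This gives the decomposition $H^0=H_1\times\dots\times H_r$ of the introduction. The group $H$ acts on a circle factor through the corresponding character $\epsilon$.

\begin{defin}
A finite pointed $G$--complex $Y$ with isotropy groups of maximal rank is \emph{regular} if every $y\in Y^T$ other than the base--point satisfies two conditions:
\begin{enumerate}
\item $G_y^0\subset H^0$;
\item $G_y$ contains each factor $H_i\cong SU(2)$ whose reflection fixes $y$.
\end{enumerate}
\end{defin}

The spaces $\Theta(\mathbf j)$ are regular. The space $Y_n$ satisfies (2), because the coroots of $H^0$ are primitive. Let $Y_n^s\subset Y_n$ be the subcomplex formed by the base--point and the orbits which violate (1).

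\begin{lem}\label{lem:smith}
There is a constant $C$, depending only on $G$, with the following properties for all primes $p$.
\begin{enumerate}
\item If $Y$ is regular, then $b_p(Y)\le C\,b_p(Y^T)$.
\item Both $b_p(Y_n^s)$ and $b_p((Y_n^s)^T)$ are at most $C(\rho-1)^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ have isotropy groups of maximal rank, and let $M$ run over the finitely many closed connected subgroups containing $T$. Filter $Y$ by the conjugacy class of $G_y^0$. The quotients are
$$(G/M)_+\wedge_{N_G(M)/M}\Big(Y^M\big/\bigcup_{M'\supsetneq M}Y^{M'}\Big).$$
The family of sets $Y^M$ is closed under intersection. So the Serre spectral sequence over $G/N_G(M)$ and the Mayer--Vietoris sequence give
\begin{equation}\label{eq:fix}
b_p(Y)\le C\sum_Mb_p(Y^M).
\end{equation}

Suppose that $Y$ is regular. Then $Y^M$ is a point unless $M\subset H^0$, and in that case it is the fixed set in $Y^T$ of the Weyl group of $M$, a $2$--group. For $p=2$, part (1) now follows from Smith's inequality. For odd $p$, the fibres of \eqref{eq:phi} are products of copies of $\mathbb RP^2$. Hence \eqref{eq:phi} is a mod $p$ equivalence, and the Serre spectral sequence over $G/N$ gives (1).

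Each fixed set $(Y_n^s)^{M'}$ is a union of spaces $Z(M)^{\wedge n}$ with $M\not\subset H^0$. By \eqref{eq:fix} it suffices for (2) to show that such a centre $Z(M)$ has total Betti number at most $\rho$. If $M$ has semisimple rank $s$, this number is $2^{r-s}|\pi_0Z(M)|$, and $\pi_0Z(M)$ is dual to a subgroup of the quotient of the weight lattice by the root lattice. That quotient has order at most $\frac34 2^s$, unless the root system is $A_1^s$. In the latter case it is $(\Z/2)^s$, and the subgroup is proper because some root is not in $2L^*$.

For the four classical families, $Z(M)\subset(\mathbb S^1)^r$ is defined by equations $x_i=x_j^{\pm1}$, $x_i=1$ and $x_i^2=1$, and an equation of one of the first two kinds occurs. So $Z(M)$ is a product of at most $r-1$ groups $\mathbb S^1$ or $\{\pm1\}$.
\end{proof}

\section{The Splitting Maps}\label{sec:maps}

Put
$$A_n=H^*(T^n,\Z)=\Lambda(L^*\otimes\Z^n),\qquad \bar A_n=\widetilde H^*(T^{\wedge n},\Z)\subset A_n.$$
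The decomposition $L^*=\bigoplus L^*_\epsilon$ gives both groups, and their duals, a multigrading. Its multidegrees $\tau=(\tau_\epsilon)$ will be called \emph{types}. The $H$--space $\bigwedge_iC_{j_i}(\fh_i)^+$ depends only on the sums $\tau_\epsilon$ of the $j_i$ belonging to each eigenlattice. Denote it by $C_\tau$, and write $\Theta(\tau)=G_+\wedge_HC_\tau$. Then $C_\tau^T$ is a sphere $\mathbb S^\tau$ of dimension $\sum\tau_\epsilon$, and
$$\Theta(\tau)^T=W_+\wedge_{W_0}\mathbb S^\tau.$$

The mechanism behind \eqref{eq:AC} is needed in equivariant form (compare \cite{ACG}). If $\pi$ is an equivariant retraction of a pointed complex $Y$ onto a subcomplex $Y'$, then $1-\Sigma\pi$ induces an equivariant homotopy section of $\Sigma Y\to\Sigma(Y/Y')$. Given several commuting retractions, this can be iterated, since the others descend to the quotient. In particular $\Sigma X_n\to\Sigma Y_n$ has a $G$--equivariant homotopy section.

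\begin{prop}\label{prop:in}
For every class $a\in\widetilde H_*(T^{\wedge n},\Z)$ of type $\tau$ there is a $G$--map $\Sigma\Theta(\tau)\to\Sigma Y_n$ which, on $T$--fixed points, sends the fundamental class of $\Sigma\mathbb S^\tau$ to the suspension of $a$.
\end{prop}

\begin{proof}
Maps out of a suspension can be added, so assume that $a$ is the class of a subtorus $\prod_iT_i^{S_i}$, with $S_i\subset\{1,\dots,n\}$. This subtorus is the $T$--fixed set of the $H$--space $\prod_iHom(\Z^{S_i},H_i)\subset X_n$. Collapse the points at which one of the $\sum|S_i|$ coordinates is $1$. By stereographic projection, the quotient is $C_\tau$. After one suspension the collapse has an $H$--equivariant section, obtained from the retractions which replace one coordinate by $1$. Induce this section up to $G$ and project to $\Sigma Y_n$.
\end{proof}

Maps in the other direction exist before suspension.

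\begin{defin}
A pointed $H$--map $f:Hom(\Z^n,H^0)\to C_\tau$ is \emph{admissible} if the open set $U=\{x\in T^n:f(x)\ne*\}$ satisfies $U\cap wU=\emptyset$ for all $w\in W-W_0$, and $Z_G(x)\subset H$ for all $x\in U$. The \emph{class} of $f$ is the pullback to $A_n$ of the generator of $\widetilde H^*(\mathbb S^\tau)$.
\end{defin}

\begin{lem}\label{lem:out}
If $f$ is admissible, there is a pointed $G$--map $X_n\to\Theta(\tau)$ which sends $g\cdot x$ to $[g,f(x)]$ for $x\in U$, and sends all other points to the base--point.
\end{lem}

\begin{proof}
Suppose that $g\cdot x=g'\cdot x'$ with $x,x'\in U$. Then $x'=u\cdot x$ for some $u\in N$. The first condition gives $u\in H$, and the second gives $g^{-1}g'u\in H$. So $g^{-1}g'\in H$ and the map is well defined. Its pullback to $G\times T^n$ is continuous, being pasted from continuous maps supported on the disjoint open sets $G\times wU$, $w\in W/W_0$. Finally, $G\times T^n\to X_n$ is a quotient map.
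\end{proof}

For $w\in W-W_0$, let $I_w\subset A_n$ be the ideal generated by the products
$$(\chi\otimes v)(w\chi\otimes v),$$
where $v\in\Z^n$ and $\chi\in L^*$ is an eigenvector of $W_0$. If $\alpha$ is a root with $\alpha^\vee\in2L$, then $s_\alpha\in W_0$, so $\alpha$ is an eigenvector; it is also primitive. For such $\alpha$ let $I_\alpha$ be the ideal generated by $\alpha\otimes\Z^n$. Define
$$D_n=\prod_wI_w\cdot\prod_\alpha I_\alpha,\qquad\bar D_n=D_n\cap\bar A_n.$$
Both are graded by type and stable under $W$.

\begin{prop}\label{prop:D}
Every element of $\bar D_n$ of type $\tau$ is an integral combination of classes of admissible maps to $C_\tau$.
\end{prop}

\begin{proof}
It suffices to treat a product $\prod_k(\chi_k\otimes v_k)$ of positive degree, with all $\chi_k$ eigenvectors, whose factors include a generator of each of the ideals above.

Each eigenvector $\chi$ extends $H$--equivariantly to $H^0$. If its eigenlattice comes from circle factors, it extends to a character. Otherwise it extends to a power of the projection to $H_i=SU(2)$, regarded as the unit quaternions. For a unit complex number or quaternion $q$, put $\kappa(q)=\operatorname{Im}q/\operatorname{Re}q$ if $\operatorname{Re}q>0$, and $\kappa(q)=\infty$ otherwise. Given signs $c_k$, the formula
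$$f(x)=\bigwedge_k\kappa\big(c_k\,\chi_k(x(v_k))\big)$$
defines an $H$--map $Hom(\Z^n,H^0)\to C_\tau$, whose class is the given product up to sign. Take $c_k=1$ for the first factor of the chosen generator of each $I_w$, and $c_k=-1$ for all other factors. Then $f$ is pointed.

Consider the chosen generator of $I_w$. The real part of $(w\chi)(x(v))$ is negative for $x\in U$ and positive for $x\in wU$. Thus $U\cap wU=\emptyset$.

Now let $x\in U$, and let $\alpha$ be a root of $Z_G(x)$. Then $s_\alpha$ fixes $x$, so $s_\alpha\in W_0$. This means that $\alpha\in2L^*$ or $\alpha^\vee\in2L$. The factor from $I_\alpha$ excludes the second case. Therefore $Z_G(x)^0\subset H^0$, and $Z_G(x)=Z_G(x)^0N_x\subset H$.
\end{proof}

\begin{thm}\label{thm:crit}
Let $f_1,\dots,f_s\in\bar A_n$ have types $\tau_1,\dots,\tau_s$, with $f_i$ an integral combination of classes of admissible maps to $C_{\tau_i}$. Assume that the elements $wf_i$, for $w$ in a set of representatives of $W/W_0$, form part of a basis of $\bar A_n$. Then
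$$\Sigma Y_n\simeq R\vee\bigvee_i\Sigma\Theta(\tau_i),\qquad b(R)\le C\big(\rk\bar A_n-s[W:W_0]+(\rho-1)^n\big),$$
where $C$ depends only on $G$.
\end{thm}

\begin{proof}
Put $\Theta=\bigvee\Theta(\tau_i)$. Choose homology classes $a_i$ of type $\tau_i$ such that $\langle f_i,a_i\rangle=1$ and $a_i$ vanishes on all the other chosen elements $wf_j$. Proposition \ref{prop:in} gives a $G$--map $\iota:\Sigma\Theta\to\Sigma Y_n$ realizing the $a_i$. Adding suspensions of the maps of Lemma \ref{lem:out}, and composing with a section $\Sigma Y_n\to\Sigma X_n$, gives a $G$--map $\pi:\Sigma Y_n\to\Sigma\Theta$. It realizes the $f_i$ on $T$--fixed points, because the section induces the identity on $\bar A_n\subset A_n$.

By the choice of the $a_i$, the map $\pi\iota$ is a homology isomorphism on $T$--fixed points. Its cone is regular, so $\pi\iota$ is a homology isomorphism by Lemma \ref{lem:smith}(1). Let $R$ be the cone of $\iota$. The sum of $\pi$ and the inclusion is a map $\Sigma Y_n\to\Sigma\Theta\vee R$. It is a homology isomorphism of simply connected complexes, hence a homotopy equivalence.

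The reduced homology of $R^T$ is free of rank $\rk\bar A_n-s[W:W_0]$, and $R/\Sigma Y_n^s$ is regular. The bound on $b(R)$ now follows from the two parts of Lemma \ref{lem:smith}.
\end{proof}

\begin{exm}
Let $G=U(r)$, and let $S_1,\dots,S_r$ be distinct, pairwise intersecting subsets whose union is $\{1,\dots,n\}$. Choose disjoint open arcs $J_1,\dots,J_r$ in $\mathbb S^1-\{1\}$. Let $U$ consist of the $x\in T^n$ such that the $i$--th diagonal entry of $x_a$ lies in $J_i$ whenever $a\in S_i$. Then $U$ is disjoint from its translates, and collapsing the complements of the arcs gives an admissible map. Its class is the monomial indexed by $(S_1,\dots,S_r)$. Thus $\Sigma Y_n$ splits off simultaneously one copy of $\Sigma^{1+\sum|S_i|}F_+$ for each such unordered family.
\end{exm}

\section{Free Summands in Exterior Algebras}\label{sec:free}

It remains to find enough elements $f_i$. Estimates will be made for $A_n$, and transferred to $\bar A_n$ by the decomposition
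$$A_n\cong\bigoplus_k\bar A_k^{\oplus\binom nk}.$$
The coordinate projections of $\Z^n$ preserve $D_n$, so $D_n$ decomposes compatibly. The transfer rests on the following observation.

\begin{lem}\label{lem:binom}
If $a_k\ge0$, $\gamma\ge2$ and $\sum_k\binom nka_k\preceq\gamma^n$, then $a_k\preceq(\gamma-1)^k$.
\end{lem}

\begin{proof}
For each $k$ there is an $n=O(k)$ such that $\binom nk(\gamma-1)^k$ is the largest term in the binomial expansion of $\gamma^n$. This term is then at least $\gamma^n/(n+1)$.
\end{proof}

\begin{lem}\label{lem:codim}
Uniformly in $p$, the image of $\bar D_n$ in $\bar A_n/p$ has codimension $\preceq(2^{r-1}-1)^n$.
\end{lem}

\begin{proof}
Let $w\notin W_0$. There is an eigenvector $\chi$ such that $\chi$ and $w\chi$ are independent modulo $p$. Otherwise $w$ would preserve each $L_\epsilon^*$ and act on it as a scalar modulo $p$. For $p=2$ this says that $w\in W_0$. For odd $p$, Minkowski's lemma shows that $w$ has order prime to $p$. Its eigenvalues on $L^*_\epsilon$ are then congruent roots of unity of order prime to $p$, so they are equal. Thus $w=\pm1$ on each $L_\epsilon^*$, and again $w\in W_0$.

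Let $v_1,\dots,v_n$ be the basis of $\Z^n$, and write $x_a=\chi\otimes v_a$ and $y_a=w\chi\otimes v_a$. The ideal $I_w$ contains $x_ay_a$ and $x_ay_b+x_by_a$. Modulo these relations, a non--zero monomial in the $x_a$ and $y_a$ is determined up to sign by its set of indices and its degree in the $x_a$. Hence
$$\dim (A_n/I_w)\otimes\F_p\le(n+1)2^{(r-1)n}.$$
The same bound is clear for $I_\alpha$.

Call these ideals, reduced modulo $p$, $J_1,J_2,\dots$. Each has at most $(rn)^2$ generators. So $J_1\cdots J_{i-1}/J_1\cdots J_i$ is generated over $(A_n/p)/J_i$ by at most $(rn)^{2(i-1)}$ elements. Thus the image of $D_n$ has codimension $\preceq2^{(r-1)n}$, and Lemma \ref{lem:binom} applies.
\end{proof}

For a module $M$ over a finite group $\Gamma$ in characteristic $p$, let $c_\Gamma(M)$ be the codimension of a maximal projective summand. The growth of this quantity in tensor powers was studied by Benson and Symonds \cite{BS}. It is additive, and it does not increase on restriction to a subgroup. If $P$ is a Sylow $p$--subgroup, then $M$ is a summand of the module induced from its restriction, so $c_\Gamma(M)\le[\Gamma:P]c_P(M)$. Moreover
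$$c_P(M)=\dim M-|P|\cdot\rk\Big(\sum_{g\in P}g\Big),$$
and so $c_P(M)\le c_P(\operatorname{gr}M)$ for any $P$--stable filtration.

In the next proof, the passage to a Lie algebra is in the spirit of \cite{LN}. The induction over roots is a quantitative form of the freeness criteria in \cite{AM,CPS}.

\begin{prop}\label{prop:core}
If $\Gamma$ is the image of $W$ in $GL(L/pL)$, then $c_\Gamma(\bar A_n/p)\preceq(3\cdot2^{r-2}-1)^n$.
\end{prop}

\begin{proof}
Let $P\subset\Gamma$ be a Sylow $p$--subgroup, and write $A=A_n/p$. By Lemma \ref{lem:binom} it suffices to show that $c_P(A)\preceq(3\cdot2^{r-2})^n$.

\smallskip
\noindent\emph{The primes $2$ and $3$.} The group $P$ may be enlarged to the unitriangular group $\mathcal U\subset GL_r(\F_p)$. List the positive roots of $GL_r$ in order of decreasing height. Let $u_1,\dots,u_m\in\mathcal U$ be the elementary matrices, and let $e_1,\dots,e_m$ be the corresponding derivations of $A$; note that $e_i^p=0$. One has
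$$\sum_{g\in\mathcal U}g=(u_m-1)^{p-1}\cdots(u_1-1)^{p-1},$$
and the leading term of this operator for the grading by height is $e_m^{p-1}\cdots e_1^{p-1}$. Put $M_0=A$ and $M_i=e_i^{p-1}M_{i-1}$. It follows that
$$c_{\mathcal U}(A)\le\dim M_0-p^m\dim M_m.$$
By induction, $M_{i-1}$ is stable under all the $e_j$ and is killed by $e_1,\dots,e_{i-1}$. Hence $e_i$ commutes on it with every $e_j$.

Let $h_j(M)$ be the number of Jordan blocks of $e_j$ on $M$ of size less than $p$. Then $\dim M_{i-1}-p\dim M_i\le(p-1)h_i(M_{i-1})$. As a module over $\F_p[e_j]/(e_j^p)$, the algebra $\Lambda(\F_p^r)$ is $2^{r-2}$ copies of $2J_1\oplus J_2$, where $J_d$ is a block of size $d$. For $p=2$ the block $J_2$ is free, and for $p=3$ one has $J_2\otimes J_2=J_1\oplus J_3$. Thus $h_j(A)=(p\,2^{r-2})^n$. It is therefore enough to prove that, for $j>i$,
\begin{equation}\label{eq:step}
h_j(M_i)\le Cn^2\big(h_j(M_{i-1})+h_i(M_{i-1})\big).
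\end{equation}

Write $M=M_{i-1}$ and $e=e_i$. Since distinct positive roots are not proportional, a suitable cocharacter gives a grading $M=\bigoplus M^d$ in which $e_j$ has degree $0$ and $e$ has degree $a>0$. Only $O(n)$ degrees occur. The number $h_j$ is the dimension of each Tate cohomology group. So in a short exact sequence, its value on any term is at most the sum of its values on the other two. The inclusions $e^{p-1}M\subset\ker e$ and $eM\subset\ker e^{p-1}$ both have codimension $h_i(M)$. Hence
\begin{align*}
h_j((eM)^{d+a})&\le h_j(M^d)+h_i(M)+h_j((e^{p-1}M)^d),\\
h_j((e^{p-1}M)^{d+(p-1)a})&\le h_j(M^d)+h_i(M)+h_j((eM)^d).
\end{align*}
Induction on $d$, followed by summation over $d$, proves \eqref{eq:step}.

\smallskip
\noindent\emph{The primes $p\ge5$.} Here $P$ lies in a reflection subgroup $\prod\mathfrak S_{m_i}$ of type $\prod A_{m_i-1}$. To see this, use $A_{m-1}$ in types $B_m$, $C_m$, $D_m$; use $A_5$ in $E_6$ and $A_6$ in $E_7$; and in $E_8$ use $A_4\times A_4$ for $p=5$ and $A_6$ for $p=7$. One may assume that $P\subset\prod C_p\wr\mathfrak S_{k_i}$, where $k_i=\lfloor m_i/p\rfloor$.

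Let $J$ be the module of sum--zero vectors in $\F_pC_p$ modulo constants, a single block of size $p-2$. By the Brauer--Nesbitt theorem, $L^*/p$ has for each $i$ a composition factor consisting of the sum--zero vectors in $\F_p^{m_i}$ modulo the constants among them. This factor has $J^{\oplus k_i}$ as a subquotient for the wreath product. So $A$ has a $P$--stable filtration with
$$\operatorname{gr}A=\bigotimes_iK^{\otimes k_i}\otimes K',\qquad K=\Lambda(J)^{\otimes n},$$
for some $P$--module $K'$.

The module $J$ is the restriction of the tilting module $\operatorname{Sym}^{p-3}$ of $SL_2$. Its exterior powers are summands of its tensor powers, so $K$ is tilting as well. Recall the indecomposable tilting modules $T(i)$ \cite[II.E]{J}. For $i\ge p-1$, the module $T(i)$ is a summand of a tensor multiple of the Steinberg module; it is free over $C_p$, and its character vanishes at $q=e^{\pi\sqrt{-1}/p}$. For $i\le p-2$ it is one Jordan block, and its character at $q$ is at least $1$. So the number of non--free blocks of $K$ is at most
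$$\Big(\prod_{i=0}^{p-3}2\cos\frac{(p-3-2i)\pi}{2p}\Big)^n\le\Big(\cos^2\frac\pi5\Big)^n\dim K\le\Big(\frac34\Big)^n\dim K.$$

Choose a homogeneous basis, freely permuted by $C_p$, for a maximal graded free summand of $K$. The tensors in $K^{\otimes k_i}$ whose factors come from distinct orbits are permuted freely, up to sign, by $C_p\wr\mathfrak S_{k_i}$. They span all but a fraction $O((3/4)^n)$ of $K^{\otimes k_i}$. Taking tensor products over $i$, and with $K'$, gives a free $P$--submodule of $\operatorname{gr}A$ of the required codimension.
\end{proof}

\begin{lem}\label{lem:trace}
If $w\in W-W_0$ fixes the type $\tau$, then its trace on $\bar A_n^\tau$ has absolute value at most $(3\cdot2^{r-2}-1)^n$.
\end{lem}

\begin{proof}
Let $t$ act on $L^*_\epsilon\otimes\mathbb C$ by a scalar $t_\epsilon$ of modulus one. The trace is the coefficient of $t^\tau$ in $(\det(1+wt)-1)^n$. It suffices to find, for each $t$, two eigenvalues $\lambda,\mu$ of the unitary operator $wt$ with $|\lambda+\mu|\le1$. For then the absolute values of the coefficients of $\det(1+zwt)$, as a polynomial in $z$, sum to at most $3\cdot2^{r-2}$, and the constant term is $1$.

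If $w$ permutes $\ell\ge2$ eigenlattices cyclically, the eigenvalues on their sum are stable under multiplication by $\ell$--th roots of unity, and the claim follows. Otherwise $w$ preserves some $L^*_\epsilon$ on which it is not $\pm1$. Its eigenvalues there include $1$ and $-1$, or all primitive $d$--th roots of unity $\zeta$ for some $d\ge3$. In the latter case, if $4\mid d$ use $\pm\zeta$. If not, $\zeta+\zeta^{-1}$ is a unit, so one of its conjugates has modulus at most $1$.
\end{proof}

Fix a type $\tau$, with stabilizer $W_\tau\supset W_0$. The group $W_0$ acts on $\bar A_n^\tau$ through a sign character $\eta$. So $\bar A_n^\tau$ is a module over
$$\mathcal R=\Z W_\tau/(w-\eta(w):w\in W_0),$$
a twisted group ring of rank $[W_\tau:W_0]$. For odd $p$, the algebra $\mathcal R/p$ is a direct factor of $\F_pW_\tau$, and $\mathcal R/2=\F_2[W_\tau/W_0]$. In particular $\mathcal R/p$ is always self--injective. The next lemma is a version of Serre's argument for splitting off free summands.

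\begin{lem}\label{lem:global}
Let $D\to A$ be a map of finitely generated $\mathcal R$--modules, with $A$ free over $\Z$. Suppose that, for every prime $p$, the image of $D$ in $A/p$ contains a free $\mathcal R/p$--module of rank $s+1$. Then there is a map $\mathcal R^s\to D$ whose composite to $A$ is injective modulo every prime.
\end{lem}

\begin{proof}
Assume that $s\ge1$. Call a tuple in $D$ \emph{good at $p$} if it freely generates a submodule of $A/p$. A tuple which is good at one prime is good at all but finitely many.

Choose $h$ good at some prime, and let $\mathcal P$ be the finite set where it is bad. Fix $p_0\notin\mathcal P$. The submodule generated by $h$ modulo $p_0$ is injective, hence a summand. By Krull--Schmidt, its complement in the image of $D$ contains a free module of rank $s$. By the Chinese remainder theorem there is therefore a $g$, good at all primes in $\mathcal P$, such that $(h,g)$ is good at $p_0$. Let $\mathcal P'$ be the finite set of primes outside $\mathcal P$ at which $(h,g)$ is bad. Then
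$$f=\Big(\prod_{p\in\mathcal P}p\Big)h+\Big(\prod_{p\in\mathcal P'}p\Big)g$$
is good at every prime. The module $A/\mathcal Rf$ is free over $\Z$, and the same use of Krull--Schmidt shows that $D\to A/\mathcal Rf$ satisfies the hypothesis with $s-1$ in place of $s$. Induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E$ denote a quantity $\preceq(\rho-1)^n$, independent of $p$ and $\tau$, which may change from line to line. Put
$$s_\tau=\rk\bar A_n^\tau/[W_\tau:W_0].$$
The first claim is that $\bar A_n^\tau/p$ contains a free $\mathcal R/p$--module of rank at least $s_\tau-E$.

For the four classical families, $W$ acts on $L^*=\Z^r$ by signed permutations, and $W_0$ consists of the diagonal ones. The monomial basis of $\bar A_n$ is indexed by the tuples $(S_1,\dots,S_r)$ of subsets with union $\{1,\dots,n\}$. The monomials with distinct $S_i$ are permuted freely, up to sign, by $W/W_0$. There are at most $\binom r2(2^{r-1}-1)^n$ others, so the claim holds.

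In general, Proposition \ref{prop:core} gives a projective summand $P$ of $\bar A_n^\tau/p$ of codimension at most $E$; only the finitely many primes dividing $|W|$ need this. By Lemma \ref{lem:trace}, the Brauer character of $P$ has absolute value at most $E$ outside $W_0$. Let $S$ be a simple module for $\mathcal R\otimes\bar\F_p$. By the orthogonality relations, the projective cover of $S$ occurs in $P\otimes\bar\F_p$ at least $s_\tau\dim S-E$ times. It occurs $\dim S$ times in the free module of rank one. The claim now follows from the Noether--Deuring theorem.

Next consider the map from this free module to the quotient of $\bar A_n^\tau/p$ by the image of $\bar D_n^\tau$. The quotient has dimension at most $E$, by Lemma \ref{lem:codim}. After an $\F_p$--linear change of the free generators, all but $E$ of them map to zero. So the image of $\bar D_n^\tau$ also contains a free module of rank at least $s_\tau-E$.

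Lemma \ref{lem:global} now provides at least $s_\tau-E$ elements of $\bar D_n^\tau$ whose translates under $W_\tau/W_0$ form part of a basis of $\bar A_n^\tau$. Do this for one type in each $W$--orbit. The number of types is polynomial in $n$. Hence the resulting elements $f_1,\dots,f_s$ satisfy $\rk\bar A_n-s[W:W_0]\le E$. Proposition \ref{prop:D} and Theorem \ref{thm:crit} complete the proof.
\end{proof}

\section{The Resolution as a Stable Summand}\label{sec:res}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Let $\xi_1,\dots,\xi_d$ span the Lie algebra of $G$. Let $\sigma(gT)\in\ft^d$ be the orthogonal projection of $(Ad_{g^{-1}}\xi_a)_a$. The map $\sigma$ is $W$--equivariant, and the entries of $\sigma(gT)$ span $\ft$. Scale the $\xi_a$ to be small, and then choose $\delta>0$ small. By compactness, the tuple $\exp(\sigma(gT)+u)$ has centralizer $T$ whenever $|u|<\delta$.

The points $[gT,\exp(\sigma(gT)+u),x]$, with $|u|<\delta$ and $x\in T^n$, form an open subset of $M_{n+d}$. It is the open disc bundle of $d\ft$ over $M_n$. The fibres of $M_{n+d}\to X_{n+d}$ through this subset are single points. So the collapse $M_{n+d}\to M_n^{d\ft}$ factors through $X_{n+d}$.

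Shrinking $\sigma$ to zero deforms this collapse to the map induced by $T^d_+\to\mathbb S^{d\ft}$, the collapse onto a neighbourhood of $1$. The tangent bundle of $T^d$ is equivariantly $T^d\times\ft^d$. So the Pontryagin--Thom construction gives a stable $W$--equivariant section of $T^d_+\to\mathbb S^{d\ft}$. Smash this section with $(F\times T^n)_+$, pass to orbits, and map to $X_{n+d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $U(r)$]
Take $d$ even, so that $d\ft$ is orientable. Then $H_*(M_n,\Z)$ is, up to a shift, a summand of $H_*(X_{n+d},\Z)$.

Give $(\mathbb S^1)^n$ its cell structure with $2^n$ cells and zero differential, and give $T^n=((\mathbb S^1)^n)^r$ the product structure, as in \cite[\S5]{GH}. The cellular chain complex of $M_n$ then splits as a sum over the $W$--orbits of cells of $T^n$. An orbit whose stabilizer $C$ is generated by a transposition contributes a shifted copy of $H_*(F/C)$, with trivial or sign coefficients. Since $\pi_1(F/C)=\Z/2$, this contains a summand $\Z/2$. There are at least $\binom{2^n}{r-1}$ such orbits, which proves the assertion.
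\end{proof}

\begin{rem}
For $G=SU(4)$, the $\Sigma Y_n$ are not $G$--equivariantly wedges of finite complexes of bounded size. Indeed, on the normal Klein four--group in $W$, the module $L/2$ is the first syzygy $\Omega\F_2$. Hence $\widetilde H_n(T^{\wedge n},\F_2)=(L/2)^{\otimes n}$ has the indecomposable summand $\Omega^n\F_2$, of dimension $2n+1$. In any equivariant wedge decomposition, some summand $Y$ therefore has $b_2(Y)\ge b_2(Y^T)\ge2n+1$.
\end{rem}

\section{Commuting Elements in $SU(3)$}

Let $G=SU(3)$, with centre $\{1,z,z^2\}$, and let $C=\langle s\rangle$. Write $\Phi(Z)=F_+\wedge_WZ$. Since $W$ acts freely on $F$, the functor $\Phi$ inverts all stable $W$--maps which are underlying equivalences. Such maps will be called equivalences below. Suppose that the $p$--local homology of $Z$ is a projective $\Z_{(p)}W$--module in a single degree $d$. Then $Z$ is equivalent to a wedge of retracts of $\Sigma^dW_+$, and so $\Phi(Z)$ has the form $\Pi$ in Theorem \ref{thm:SU3}. Such a $Z$ will be called \emph{projective}.

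In the triangulation of $T$ by its six alcoves, let $E$ be the union of the three edges joining $1$ to $z$. Then $E$ is the cofibre of $(W/C)_+\to\mathbb S^0$, and $H_1(E)=L=\{x\in\Z^3:\sum x_i=0\}$. The complement of $E$ is the open star of $z^2$, so $T/E=\mathbb S^\ft$. The Pontryagin--Thom section gives $T\simeq E\vee\mathbb S^\ft$, and hence
\begin{equation}\label{eq:words}
T^{\wedge k}\simeq\bigvee_{j=0}^k\bigvee^{\binom kj}E^{\wedge j}\wedge\mathbb S^{(k-j)\ft}.
\end{equation}
Away from the base--point, the fibre of $\Phi(T^{\wedge k})\to Y_k$ is $B$ over the $2^k$ points of $\{z,z^2\}^k$, and is a point or $\mathbb RP^2$ elsewhere.

\begin{proof}[Proof of Theorem \ref{thm:SU3}]
For $p\ge5$ all the fibres are acyclic, and all the terms of \eqref{eq:words} are projective.

\smallskip
\noindent\emph{The prime $3$.} Here $Y_k$ is obtained from $\Phi(T^{\wedge k})$ by attaching cones on $2^k$ copies of $B$. The attaching maps are null--homotopic, since $\dim B=6$ and $\Phi(T^{\wedge k})$ is $(k-1)$--connected. This accounts for the copies of $\Sigma B$.

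Multiplication in $T$, followed by the collapse to $T/E$, gives a stable map $E\wedge E\to\mathbb S^\ft$. It induces the product $L\otimes L\to\Lambda^2L$. Collapsing onto the three cells $e\times e$, with $e$ an edge of $E$, gives a map $E\wedge E\to\Sigma^2(W/C)_+$. It induces $x\otimes y\mapsto(x_iy_i)_i$, which kills alternating tensors. It also sends the tensor squares of the three positive roots to $(1,1,0)$, $(0,1,1)$ and $(1,0,1)$, whose determinant is $\pm2$. Therefore, $3$--locally,
$$E\wedge E\simeq\mathbb S^\ft\vee\Sigma^2(W/C)_+,$$
and the second summand is projective. Up to projective summands, the $j$--th term of \eqref{eq:words} is thus $E^{\wedge(j\bmod2)}\wedge\mathbb S^{(k-\lceil j/2\rceil)\ft}$. Applying $\Phi$ gives the stated formula.

\smallskip
\noindent\emph{The prime $2$.} First, the double mapping cylinder $\Delta$ of $\mathbb CP^2\leftarrow F/C\to B$ is $2$--locally acyclic. (This is a small case of a phenomenon in \cite{Ar}.) Indeed $\Z_{(2)}[W/C]=\Z_{(2)}\oplus L_{(2)}$, with $L_{(2)}$ projective. So $H_*(F/C)\to H_*(B)$ is onto, with kernel $H_*(F)\otimes_WL_{(2)}$, which is $\Z_{(2)}$ in degrees $2$ and $4$ and zero otherwise. This kernel contains the images of $H_2(F)$ and $H_4(F)$, as these groups have no coinvariants. They surject onto $\widetilde H_*(\mathbb CP^2)$, so the kernel maps isomorphically to $\widetilde H_*(\mathbb CP^2)$. The assertion follows from the Mayer--Vietoris sequence.

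Let $K=T^s$, a circle whose centralizer is $U(2)$. The double mapping cylinder of
$$\mathbb CP^2\times K^k\longleftarrow F/C\times K^k\longrightarrow M_k$$
maps to $X_k$, and each fibre is a point, a cone on $\mathbb RP^2$, or $\Delta$. Collapsing the tuples with an entry $1$ shows that $Y_k$ is $2$--locally the homotopy pushout of
$$\Sigma^k\mathbb CP^2_+\longleftarrow\Sigma^k(F/C)_+\longrightarrow\Phi(T^{\wedge k}).$$
The right--hand map is induced by the $C$--map $\mathbb S^k=K^{\wedge k}\to T^{\wedge k}$. Its components in \eqref{eq:words} are examined in turn.

For $j=0$ the target after applying $\Phi$ is $B^{k\ft}$. It is $(2k-1)$--connected, while the source has dimension $k+6$, so this component is null.

For $j\ge1$ the terms are projective. Moreover $E\simeq C_+\wedge\mathbb S^1$ as a $C$--space, so each of these terms is induced from a wedge of spheres of dimension $2k-j$. Stable $C$--maps from $\mathbb S^k$ into it are therefore null if $j<k$, and are determined by their effect on homology if $j=k$.

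The component with $j=k$ is given by $v^{\otimes k}\in L^{\otimes k}$, where $v=(1,1,-2)$. The three translates of $v^{\otimes k}$ are independent modulo $2$. So they span a copy of $\F_2[W/C]$ in the injective module $(L/2)^{\otimes k}$. The module $\F_2W$ is the sum of an injective hull of $\F_2[W/C]$ and one more copy of $L/2$. The latter occurs $(2^k-(-1)^k)/3\ge2$ times in $(L/2)^{\otimes k}$. Hence $v^{\otimes k}\equiv(1+s)\bar y$ modulo $2$, where $\bar y$ generates a free submodule. Since $L^{\otimes k}$ is free over $C$, the element $\bar y$ lifts to some $y$ with $v^{\otimes k}=(1+s)y$.

The element $y$ splits a summand $\Sigma^kW_+$ off $E^{\wedge k}$, with projective complement. After applying $\Phi$, the component with $j=k$ becomes the transfer $\Sigma^k(F/C)_+\to\Sigma^kF_+$ into this summand. The pushout is therefore $\Sigma^kQ\vee B^{k\ft}\vee\Pi$.

\smallskip
Finally, the group $J(B)$ is finite \cite{At}. So the spectra $Z_{i,0}$ and $Z_{i,1}$ are periodic in $i$, up to suspension. Together with \eqref{eq:AC}, and with $Y_1,\dots,Y_6$ added to the list, this proves the last assertion.
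\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $SU(3)$]
The module $H^2(F,\F_3)=\F_3^3/\langle(1,1,1)\rangle$ has no non--zero $W$--invariants. By the spectral sequence of the covering $F\to B$, the group $H^3(W,\F_3)=\F_3$ injects into $H^3(B,\F_3)$. Since $B$ is rationally acyclic, it has $3$--torsion in homology. By Theorem \ref{thm:SU3} and \eqref{eq:AC}, the torsion of $H_*(X_n,\Z)$ needs at least $\sum_{k\ge7}\binom nk2^k$ generators, and this sum is asymptotic to $3^n$.
\end{proof}

\end{document}
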